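\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\by}{\bar y}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Epimorphic extensions of Hopf algebras with bijective antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over every field, an epimorphism between Hopf algebras with bijective antipode need not be surjective, even when both are finitely generated and involutive. This answers a question of Chirvasitu. In fact, any Hopf algebra $B$ with bijective antipode embeds in another one which has an epimorphically embedded Hopf subalgebra $A$ with bijective antipode, in such a way that $A$ and $B$ generate their free product. As a by-product we obtain complex Hopf algebras that are not flat over a cosemisimple Hopf subalgebra of global dimension three.
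\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the gap between epimorphisms and surjections of Hopf algebras over a field $k$. Andruskiewitsch and Devoto \cite{AD} left open whether there is such a gap, and Chirvasitu \cite{Ch1} showed that there is. By his main result (\cite[Theorem 3.2, Corollary 3.5]{Ch1}), the universal map from a Hopf algebra to one with bijective antipode is always an epimorphism, although it need not be onto. In those examples the antipode of the domain is necessarily non-bijective. He therefore asked (\cite[Question 1]{Ch1}) whether epimorphisms are surjective when \emph{both} Hopf algebras have bijective antipode.

The other two questions in \cite{Ch1} have since been answered. Restriction from an algebraic group to a proper parabolic subgroup gives a non-injective monomorphism of commutative Hopf algebras (\cite[\S2]{Ch4}), and a Hopf algebra with surjective antipode need not be a quotient of one with bijective antipode (\cite{Ch5}). As far as we know, the question on epimorphisms has remained open.

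One obstacle is that a faithfully flat epimorphism of algebras is an isomorphism, while Hopf algebras are very often faithfully flat over their Hopf subalgebras. This is so if the larger one is commutative or cocommutative (\cite{Ta2}) or cosemisimple (\cite{Ch3}). It is also so if the smaller one is semiprime, Noetherian and of finite global dimension (\cite[Theorem 0.2]{Sk2}). Schauenburg's counterexamples to flatness (\cite{Sc}) involve non-bijective antipodes.

The closest result to ours is due to Skryabin \cite[Theorem 0.1]{Sk2}: every finite-dimensional non-semisimple Hopf algebra $A$ embeds in a Hopf algebra with bijective antipode that is not flat over $A$. These inclusions are never epimorphisms, however. Such an $A$ is self-injective, so it is a direct summand of the larger algebra as an $A$-module.

We answer Chirvasitu's question in the negative (Theorem \ref{th:main}). For every field and every $n\ge 3$, the free Hopf algebra with bijective antipode on the $n\times n$ matrix coalgebra has a proper epimorphic extension with bijective antipode. The same holds within the class of involutive Hopf algebras. Moreover, there is no restriction on what an epimorphism can add: \emph{every} Hopf algebra with bijective antipode occurs inside an epimorphic extension of a free one $A$, in free position with respect to $A$.

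The mechanism is as follows. Suppose $X\otimes V\to W$ is a map of comodules, and some vector of $X$ induces a linear isomorphism $V\to W$. Then a certain matrix, whose entries are coefficients of $X$, is invertible over the ambient Hopf algebra. Adjoining the inverse of a matrix is an epimorphism of rings. The difficulty is to arrange that the inverse is new. We do this by choosing the map so that the universal Hopf algebra preserving it has a computable basis.

The techniques have precedents. Bases of free Hopf algebras were found with the Diamond Lemma in \cite{Ni,Sc,Bi1,Ch2}, and our treatment of the antipode relations follows those papers. Hopf algebras preserving a multilinear form on a single space appear in \cite{BD}. Raedschelders and Van den Bergh \cite{RV} study Manin's Hopf algebras through monoidal categories given by generators and relations, and our ``up'' and ``down'' arrows are in the spirit of their work. The use of a universal construction to defeat flatness goes back to \cite{Sc,Sk2}.

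Here is the plan of the paper.

Section \ref{se:1} fixes notation and recalls the form of the Diamond Lemma that we need.

In Section \ref{se:2} we write down a family of trilinear forms, and attach a Hopf algebra $H$ to these forms and to a comodule over an arbitrary Hopf algebra $B$ with bijective antipode.

Section \ref{se:3} contains the main theorem, which is deduced from an embedding theorem for $H$ (Theorem \ref{th:emb}). It also contains the consequences for flatness. Skryabin asks after \cite[Theorem 0.2]{Sk2} whether finite global dimension of the subalgebra might suffice on its own, and Corollary \ref{co:flat} shows that it does not. The section ends with the proof of the embedding theorem.

Section \ref{se:4} lists some questions that we have not been able to settle.

\section{Preliminaries}\label{se:1}

We work over an arbitrary field $k$, and write $\Delta,\ve,S$ for comultiplications, counits and antipodes. We put $B^+=\ker\ve_B$. For an integer $d\ge 0$, let $\mc H_d$ be the category of Hopf algebras with bijective antipode such that $S^{2d}=\id$. Thus $\mc H_0$ consists of all Hopf algebras with bijective antipode, and $\mc H_1$ of the involutive ones.

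All the epimorphisms we construct are epimorphisms of \emph{algebras}. They are then also epimorphisms in any category of Hopf algebras that contains them.

The free product $A*B$ is the coproduct of algebras. It belongs to $\mc H_d$ if $A$ and $B$ do. As a vector space it is the direct sum of $k$ and the alternating tensor products of $A^+$ and $B^+$, so a free product of injective Hopf algebra maps is injective.

A square matrix $X=(x_{ab})$ over a bialgebra is \emph{multiplicative} if $\Delta(x_{ab})=\sum_c x_{ac}\otimes x_{cb}$ and $\ve(x_{ab})=\delta_{ab}$. Over a Hopf algebra, $S(X)$ is then the inverse of $X$, and the transpose $S(X)^\tr$ is again multiplicative. Every finite-dimensional subcoalgebra is spanned by the entries of a multiplicative matrix.

Let $H_d(n)$ be the algebra generated by the entries of $n\times n$ matrices $X_s$, $s\in\ZZ/2d\ZZ$, subject to
\[
X_sX_{s+1}^\tr=1=X_{s+1}^\tr X_s .
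\]
With the $X_s$ multiplicative and $S(X_s)=X_{s+1}^\tr$, this is the free object of $\mc H_d$ on the matrix coalgebra $M_n(k)^*$. See \cite{Ta1,Sc,Ch2}; in \cite{Ch2}, our $H_0(n)$ is called $H_\infty(n)$.

Finally, let $\mc F$ be a free algebra. Suppose its monomials carry a partial order that is compatible with multiplication and satisfies the descending chain condition. Consider a family of \emph{relations} $\rho\in\mc F$, each the sum of a \emph{leading monomial} $\hat\rho$ of length two and a linear combination of smaller monomials. For a monomial $\xi$, let $\mc I_\xi$ be the span of the products $\eta\rho\eta'$, where $\eta,\eta'$ are monomials with $\eta\hat\rho\eta'<\xi$. A monomial is \emph{irreducible} if it has no subword $\hat\rho$. The following is a case of \cite[Theorem 1.2]{Be}.

\begin{lemma}\label{le:diamond}
Assume that for all relations $\rho,\rho'$ and all generators $z,z'$ we have
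\begin{enumerate}
\item[(i)] $\rho-\rho'\in\mc I_\xi$ whenever $\hat\rho=\hat\rho'=\xi$;
\item[(ii)] $\rho z-z'\rho'\in\mc I_\xi$ whenever $\hat\rho z=z'\hat\rho'=\xi$.
\end{enumerate}
Then the irreducible monomials form a basis of the quotient of $\mc F$ by the relations.
\end{lemma}

\section{Hopf algebras preserving trilinear forms}\label{se:2}

Fix $d\ge 0$, a Hopf algebra $B\in\mc H_d$, and a multiplicative matrix $u=(u_{qp})$ over $B$ indexed by $Q=\{0,\dots,r-1\}$. Fix also an integer $n$, with $n\ge 3$ if $r=1$ and $n\ge 6r+1$ if $r\ge 2$. The case $B=k$, $r=1$ already answers Chirvasitu's question, and the reader may wish to keep it in mind.

We begin with the forms. Take a totally ordered set of $n$ elements
\[
I=\{\omega\}\sqcup G\sqcup M\sqcup O\sqcup Z,\qquad \omega>G>M>O>Z,
\]
where $M=\{m_q\}_{q\in Q}$ and $O=\{o_q\}_{q\in Q}$ have $r$ elements each. If $r=1$, let $Z$ be empty. If $r\ge 2$, let $|Z|=2r$, so that $|G|\ge 2r$. In that case choose a bijection $c\mapsto\tilde c$ from $M\cup O$ to $Z$, and $2r$ distinct elements $\gamma_q,\gamma'_q\in G$ with $\gamma_q<\gamma'_q$.

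For $q\in Q$, put $t_q(a,b,c)=1$ if the multiset $\{a,b,c\}$ is one of
\begin{gather*}
\{\omega,m_q,o_q\},\qquad \{e,e,o_q\}\quad(e\in I\setminus\{\omega,m_q\}),\\
\{\gamma_q,e,\tilde e\}\quad(e\in (M\cup O)\setminus\{m_q,o_q\}),\qquad \{\gamma'_q,e,e\}\quad(e\in Z),
\end{gather*}
and $t_q(a,b,c)=0$ otherwise. The second line is empty when $r=1$. Each $t_q$ is symmetric in its three arguments. Let $T_{q,e}$ be the matrix $(t_q(a,b,e))_{a,b\in I}$, and let $\ld(q,e)$ be the lexicographically largest position at which it is non-zero.

\begin{lemma}\label{le:forms}
(a) The pairs $\ld(q,e)$, for $q\in Q$ and $e\in I$, are distinct. In particular, the matrices $T_{q,e}$ are linearly independent.

(b) The first entry of $\ld(q,e)$ is never $\min I$, and the second is never $\omega$.

(c) If $\ld(q,e)=(a,b)$ and $\ld(q',e')=(b,c)$, then $q'=q$, $e=c$, $e'=a$, and $(a,b,c)$ is the lexicographically largest triple in the support of $t_q$.

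(d) The matrix $J=T_{0,o_0}$ satisfies $J^2=1$, and the matrices $JT_{0,e}$, $e\in I$, generate the algebra $M_n(k)$.
\end{lemma}

\begin{proof}
The definition gives
\[
\ld(q,\omega)=(m_q,o_q),\qquad \ld(q,m_q)=(\omega,o_q),\qquad \ld(q,o_q)=(\omega,m_q),
\]
and for the remaining $e$,
\[
\ld(q,e)=\begin{cases}(e,o_q)&e\in G,\\ (\gamma_q,\tilde e)&e\in (M\cup O)\setminus\{m_q,o_q\},\\ (\gamma'_q,e)&e\in Z.\end{cases}
\]
Parts (a) and (b) can be read off from this list. The only elements that occur both as a first and as a second entry are the $m_q$, and each occurs once in either role. So in (c) we have $(a,b,c)=(\omega,m_q,o_q)$, and the assertions follow.

For (d), write $m=m_0$, $o=o_0$ and $N_e=JT_{0,e}$, and let $E_{ab}$ be the matrix units. Then $J$ is the permutation matrix of the transposition $\sigma=(\omega\ m)$, and
\[
N_\omega=E_{\omega o}+E_{om},\qquad N_m=E_{mo}+E_{o\omega}.
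\]
Hence $N_\omega N_m-N_\omega^2N_m^2=E_{oo}$. Since $t_0(a,o,e)=J_{ae}$, we also have $N_eE_{oo}=E_{eo}$ and $E_{oo}N_e=E_{o,\sigma(e)}$. Products of these give all the matrix units.
\end{proof}

Next, introduce \emph{positive letters} $y_i$ and \emph{negative letters} $\by_i$ for $i\in\ZZ/4d\ZZ$. Define a bijection $*$ on the letters by
\[
y_i^*=\by_i,\qquad \by_i^*=y_{i+4}.
\]
A letter is \emph{inert} if $4\mid i$, and \emph{active} otherwise. Its index set is $Q$ in the first case and $I$ in the second.

To each letter $\ell$ we attach a matrix $X^\ell=(x^\ell_{ab})$. For active $\ell$, the entries are indeterminates. For inert $\ell$ they lie in $B$, and are determined by $X^{y_0}=u$ and $X^{\ell^*}=S(X^\ell)^\tr$; this makes sense because $B\in\mc H_d$.

Choose a basis $\mc B$ of $B^+$, and let $\mc F$ be the free algebra on $\mc B$ and the indeterminates. We identify the vector space $B$ with the span of $1$ and $\mc B$ in $\mc F$. The \emph{$B$-relations} are the elements $\kappa\kappa'-[\kappa\kappa']$ for $\kappa,\kappa'\in\mc B$, where $[\kappa\kappa']\in B^+$ is the product in $B$.

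For a word $w=\ell_1\cdots\ell_h$, let $X^w=X^{\ell_1}\otimes\cdots\otimes X^{\ell_h}$ be the matrix over $\mc F$ with entries $x^{\ell_1}_{a_1b_1}\cdots x^{\ell_h}_{a_hb_h}$, and put $X^\emptyset=(1)$. An \emph{arrow} $f:v\to w$ is a scalar matrix whose columns are indexed like those of $X^v$ and whose rows are indexed like those of $X^w$. Put
\[
R(f)=fX^v-X^wf .
\]
Then
\begin{equation}\label{eq:leib}
R(gf)=gR(f)+R(g)f,\qquad R(1_v\otimes f\otimes 1_w)=X^v\otimes R(f)\otimes X^w.
\end{equation}

We use three kinds of arrows. The \emph{caps} $\ell^*\ell\to\emptyset$ and the \emph{cups} $\emptyset\to\ell\ell^*$ have entries $\delta_{ab}$. The \emph{vertices} are the arrows
\[
\tau_{i,j}:\ y_{i+3}y_{i+2}\cdots y_j\longrightarrow \by_i\by_{i+1}\cdots\by_{j-1}\qquad(i\le j\le i+4),
\]
where the source is empty if $j=i+4$ and the target is empty if $j=i$. Exactly one of the four letters of a vertex is inert. Its entries are $t_q(a,b,c)$, where $q$ is the index at the inert letter and $a,b,c$ are the indices at the active ones.

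Composing with a cup moves the first or last letter of the source to the same end of the target:
\[
\tau_{i-1,j}=(1\otimes\tau_{i,j})(\mathrm{cup}\otimes 1),\qquad \tau_{i,j+1}=(\tau_{i,j}\otimes 1)(1\otimes\mathrm{cup}).
\]
Composing with a cap moves it back:
\[
\tau_{i+1,j}=(\mathrm{cap}\otimes 1)(1\otimes\tau_{i,j}),\qquad \tau_{i,j-1}=(1\otimes\mathrm{cap})(\tau_{i,j}\otimes 1).
\]
We refer to these four operations as \emph{bending}.

A \emph{down arrow} is a cap on active letters, or one of the vertices
\[
y_2y_1\to\by_{-1}\by_0,\qquad y_3y_2\to\by_0\by_1,\qquad y_5y_4y_3\to\by_2.
\]
An \emph{up arrow} is a cup on active letters, or one of the vertices
\[
y_4y_3\to\by_1\by_2,\qquad y_5y_4\to\by_2\by_3,\qquad y_6\to\by_3\by_4\by_5.
\]
In both lists, all subscripts may be shifted by a common multiple of $4$. Thus a vertex is down (respectively up) when its source (respectively target) has exactly two active letters, one at each end.

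Let $H$ be the quotient of $\mc F$ by the $B$-relations and the entries of $R(f)$, for all down and up arrows $f$.

\begin{proposition}\label{pr:hopf}
The algebra $H$ is a Hopf algebra in $\mc H_d$, with every $X^\ell$ multiplicative and $S(X^\ell)=(X^{\ell^*})^\tr$. The map $B\to H$ is a Hopf algebra map.
\end{proposition}

\begin{proof}
The quotient of $\mc F$ by the $B$-relations is the free product of $B$ with a free algebra. It is a bialgebra in which all $X^w$ are multiplicative. For $f:v\to w$ we have $\ve(R(f))=0$ and
\[
\Delta(R(f)_{\alpha\beta})=\sum_\nu R(f)_{\alpha\nu}\otimes X^v_{\nu\beta}+\sum_\nu X^w_{\alpha\nu}\otimes R(f)_{\nu\beta},
\]
so $H$ is a quotient bialgebra.

Extend $S_B$ to an anti-automorphism $S$ of the free product by $S(x^\ell_{ab})=x^{\ell^*}_{ba}$. It satisfies $S^{2d}=\id$. It sends the entries of $R(f)$ to those of $-R(f^*)$, where $f^*:w^*\to v^*$ is the transposed arrow and $(\ell_1\cdots\ell_h)^*=\ell_h^*\cdots\ell_1^*$. Transposition takes caps to cups, cups to caps, and $\tau_{i,j}$ to $\tau_{j,i+4}$. It therefore permutes the set of all down and up arrows, and $S$ descends to an anti-automorphism of $H$.

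The cap and cup relations say that $(X^{\ell^*})^\tr$ is the inverse of $X^\ell$. So the antipode axioms hold on generators, and hence on $H$.
\end{proof}

\section{Epimorphisms and bijective antipodes}\label{se:3}

We keep the notation of Section \ref{se:2}. The letters $y_i,\by_i$ with $i\equiv 1\pmod 4$ form a single orbit under $*$, and their matrices satisfy the relations of $H_d(n)$. This gives a Hopf algebra map $H_d(n)\to H$ with $X_0\mapsto X^{y_1}$. The vertices impose no further relations on its image, even in the presence of $B$:

\begin{theorem}\label{th:emb}
The Hopf algebra map $H_d(n)*B\to H$ is injective. Some entry of $X^{\by_{-2}\by_{-1}}$ lies outside its image.
\end{theorem}

The proof occupies the second half of this section. We first use the theorem to obtain our main result.

\begin{theorem}\label{th:main}
Let $k$ be any field and let $d\ge 0$.

(a) For every $n\ge 3$ there is a Hopf algebra $K\in\mc H_d$ containing $H_d(n)$ as a proper Hopf subalgebra, such that the inclusion is an epimorphism of algebras. If $d\ge 1$, then $K$ can be taken finitely generated as an algebra.

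(b) For every $B\in\mc H_d$ there are a free product $A$ of Hopf algebras of the form $H_d(n)$, a Hopf algebra $K\in\mc H_d$, and an injective Hopf algebra map
\[
A*B\longrightarrow K
\]
whose restriction to $A$ is an epimorphism of algebras. If $B$ is generated as an algebra by the images of a finite set under the powers $S^j$, $j\in\ZZ$, then one can take $A=H_d(n)$ for any sufficiently large $n$.
\end{theorem}

Both parts come from the next lemma. Use Theorem \ref{th:emb} to identify $H_d(n)$ and $B$ with Hopf subalgebras of $H$. Let $C\subseteq H$ be the subcoalgebra spanned by the entries of $X^{\by_{-2}\by_{-1}}$ and $X^{y_{-1}y_2}$. Let $K(u)$ be the subalgebra generated by all $S^j(C)$, $j\in\ZZ$. It is a Hopf subalgebra of $H$, and it belongs to $\mc H_d$.

\begin{lemma}\label{le:epi}
Suppose that $u_{q0}=\delta_{q0}$ for all $q\in Q$. Then $K(u)$ contains $H_d(n)$ properly, and it contains the entries of $u$. The inclusion $H_d(n)\to K(u)$ is an epimorphism of algebras.
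\end{lemma}

\begin{proof}
Write $A=H_d(n)$ and $K=K(u)$, and put
\[
(x_{ce})=X^{y_1},\qquad V=X^{y_{-1}},\qquad W=X^{\by_{-2}}.
\]
Then $V^{-1}=(X^{\by_{-1}})^\tr$ and $W^{-1}=(X^{y_2})^\tr$. So $C$ is spanned by the entries of the matrices $WYV^{-1}$ and $VYW^{-1}$, for $Y\in M_n(k)$.

The relations of the up arrow $y_1y_0\to\by_{-2}\by_{-1}$ read
\begin{equation}\label{eq:key}
WT_{p,e}V^{-1}=\sum_{q\in Q,\ c\in I}T_{q,c}\,x_{ce}u_{qp}\qquad(p\in Q,\ e\in I).
\end{equation}
By Lemma \ref{le:forms} (a), every product $x_{ce}u_{qp}$ lies in $C$. Taking $p=q=0$ gives $x_{ce}\in C$, and hence $A\subseteq K$. The inclusion is proper by Theorem \ref{th:emb}. We also get $u_{qp}=\sum_c S(x_{ec})x_{ce}u_{qp}\in K$.

For $p=0$, equation \eqref{eq:key} says that
\[
\Phi_e:=WT_{0,e}V^{-1}=\sum_c T_{0,c}\,x_{ce}
\]
is a matrix over $A$. The matrix $\Phi=\Phi_{o_0}=WJV^{-1}$ is invertible over $K$, with inverse $VJW^{-1}$.

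Now let $\varphi,\psi:K\to\Lambda$ be algebra maps that agree on $A$, and let $D\subseteq K$ be the subalgebra on which they agree. Inverses are unique, so $\Phi^{-1}$ is a matrix over $D$. Hence so is each
\[
\Phi^{-1}\Phi_e=V(JT_{0,e})V^{-1}.
\]
By Lemma \ref{le:forms} (d), $VYV^{-1}$ is then a matrix over $D$ for every $Y\in M_n(k)$. The same follows for
\[
WYV^{-1}=\Phi\cdot V(JY)V^{-1}\qquad\text{and}\qquad VYW^{-1}=V(YJ)V^{-1}\cdot\Phi^{-1}.
\]
Thus $\varphi$ and $\psi$ agree on $C$.

For any $j\in\ZZ$, the maps $\varphi S^j$ and $\psi S^j$ are algebra maps from $K$ to $\Lambda$ or to $\Lambda^{op}$, and they too agree on $A$. By what we have just shown they agree on $C$. So $\varphi$ and $\psi$ agree on every $S^j(C)$, and $\varphi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Apply Lemma \ref{le:epi} with $B=k$, $r=1$ and $u=(1)$. If $d\ge 1$, then $K(u)$ is generated by the finite-dimensional spaces $S^j(C)$, $0\le j<2d$.

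(b) Every finite subset of $B$ lies in the span of the entries of a multiplicative matrix $u'$. The block diagonal matrix $u=(1)\oplus u'$ satisfies the hypothesis of Lemma \ref{le:epi}. If the subset generates $B$ in the stated sense, then $K(u)$ contains $B$. In that case Theorem \ref{th:emb} and Lemma \ref{le:epi} give the result for every $n\ge 6r+1$.

In general, choose matrices $u_\alpha$ of this form, indexed by the ordinals $\alpha<\theta$, whose entries together span $B$. Define an increasing chain $(B_\alpha)_{\alpha\le\theta}$ in $\mc H_d$ as follows. Start with $B_0=B$, take unions at limit ordinals, and let $B_{\alpha+1}$ be the Hopf algebra $H$ built from $B_\alpha$, $u_\alpha$ and an admissible integer $n_\alpha$. Put $A_\alpha=H_d(n_\alpha)\subseteq K(u_\alpha)\subseteq B_{\alpha+1}$.

By Theorem \ref{th:emb}, $A_\alpha*B_\alpha$ embeds in $B_{\alpha+1}$. Free products preserve injections and directed unions. By transfinite induction, $A*B$ therefore embeds in $B_\theta$, where $A$ is the free product of all the $A_\alpha$.

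Let $K\subseteq B_\theta$ be the subalgebra generated by the $K(u_\alpha)$. It is a Hopf subalgebra in $\mc H_d$, and it contains $A$ and $B$. Two algebra maps out of $K$ that agree on $A$ agree on each $K(u_\alpha)$ by Lemma \ref{le:epi}, so they are equal.
\end{proof}

The case $d=1$ of part (a) settles \cite[Question 1]{Ch1}:

\begin{corollary}\label{co:inv}
Over every field there is a non-surjective epimorphism of Hopf algebras $A\to K$ in which $A$ and $K$ are finitely generated algebras with involutive antipode.
\end{corollary}

We also obtain failures of flatness of a different kind from those in \cite{Sk2}, where the subalgebra is a direct summand and has infinite global dimension.

\begin{corollary}\label{co:flat}
Let $A=H_d(n)\subset K$ be as in Theorem \ref{th:main} (a). On either side, $K$ is not a flat $A$-module, and $A$ is not an $A$-module direct summand of $K$. For $k=\mathbb C$ and $d=1$, the Hopf algebra $A$ is cosemisimple, semiprime, and of global dimension $3$.
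\end{corollary}

\begin{proof}
Since the antipodes are bijective, flatness of $K$ over $A$ on either side would imply faithful flatness on that side (\cite[Theorem 2.1]{MW}; see \cite[Lemma 1.2]{Sk2}). But a faithfully flat epimorphism is an isomorphism (\cite[Proposition 2.3]{Ch1}).

As the inclusion is an epimorphism, $h\otimes 1=1\otimes h$ in $K\otimes_AK$ for all $h\in K$ (\cite[Chapter XI, \S1]{St}). If $\pi:K\to A$ were a right $A$-linear retraction, applying the map $h\otimes h'\mapsto\pi(h)h'$ would give $h=\pi(h)\in A$. The left side is symmetric.

Over $\mathbb C$, $H_1(n)$ is the Hopf $*$-algebra of Wang's compact quantum group $U_n^+$ (\cite{Wa}). It is therefore cosemisimple. It is also a $*$-subalgebra of a $C^*$-algebra, and hence semiprime. Its Hochschild cohomological dimension, which for a Hopf algebra equals the global dimension, is $3$ by \cite{Bi2}.
\end{proof}

It remains to prove Theorem \ref{th:emb}. We do so by finding a basis of $H$, and we start with the order to be used in Lemma \ref{le:diamond}.

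A monomial of $\mc F$ can be written uniquely as
\[
z_0\,x^{\ell_1}_{a_1b_1}\,z_1\cdots x^{\ell_h}_{a_hb_h}\,z_h,
\]
where the $\ell_i$ are active and the \emph{gaps} $z_i$ are possibly empty words in $\mc B$. Call $h$ its \emph{height}, $\ell_1\cdots\ell_h$ its \emph{type}, $(a_1,\dots,a_h)$ its \emph{row word} and $(b_1,\dots,b_h)$ its \emph{column word}.

Row words of monomials of the same type are compared lexicographically, using the order of $I$ at positive letters and the reverse order at negative letters. Column words are compared in the same way, but with the order of $I$ at negative letters and the reverse order at positive ones.

Call two monomials \emph{similar} if they have the same type, their first gaps are both empty or both non-empty, and the same holds for their last gaps. Put $\xi<\xi'$ if $\xi$ has smaller height than $\xi'$, or if the two are similar and the quadruple
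\[
(\text{number of empty gaps},\ \text{row word},\ \text{column word},\ \text{length})
\]
is lexicographically smaller for $\xi$.

Multiplying two similar monomials by the same monomial leaves them similar, and changes their numbers of empty gaps by the same amount. So the order is compatible with multiplication. The quadruples of a given type form a well-ordered set, so the descending chain condition holds.

The leading monomial of a $B$-relation is $\kappa\kappa'$. To describe the other relations, give each cap and cup a single \emph{label} $\lambda$, with $c_\lambda(a,b)=\delta_{ab}$. Give each down or up vertex the labels $\lambda=(q,e)\in Q\times I$, with $c_\lambda(a,b)=t_q(a,b,e)$.

Let $f$ be a down arrow, and let $\ell,\ell'$ be the active letters of its source. The entries of $R(f)$ are
\begin{equation}\label{eq:down}
\rho_f(\lambda;b,b')=\sum_{a,a'}c_\lambda(a,a')\,x^\ell_{ab}x^{\ell'}_{a'b'}+\cdots .
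\end{equation}
Here $b,b'$ are the column indices at $\ell,\ell'$. For a vertex, $q$ is the index of the entry at the inert letter and $e$ is its index at the third active letter. The omitted terms either have height at most $1$, or have type $\ell\ell'$ and the form $x\kappa x'$. Terms of the second kind occur only when the inert letter lies between $\ell$ and $\ell'$. They arise from writing each entry of its matrix as $\delta_{qp}$ plus an element of $B^+$.

Likewise, let $g$ be an up arrow, and let $\ell,\ell'$ be the active letters of its target. The entries of $-R(g)$ are
\begin{equation}\label{eq:up}
\rho_g(\lambda;a,a')=\sum_{b,b'}c_\lambda(b,b')\,x^\ell_{ab}x^{\ell'}_{a'b'}+\cdots ,
\end{equation}
with omitted terms of the same two kinds.

In both cases the omitted terms are smaller than the displayed ones. The leading monomial of \eqref{eq:down} has column word $(b,b')$, that of \eqref{eq:up} has row word $(a,a')$, and the remaining data are as follows.
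\[
\begin{array}{l|l|l}
\text{arrow}&\text{signs of }\ell,\ell'&\text{leading monomial}\\ \hline
\text{cap}&+,-&\text{row word }(\omega,\omega)\\
\text{cap}&-,+&\text{row word }(\min I,\min I)\\
\text{down vertex}&+,+&\text{row word }\ld(q,e)\\ \hline
\text{cup}&-,+&\text{column word }(\omega,\omega)\\
\text{cup}&+,-&\text{column word }(\min I,\min I)\\
\text{up vertex}&-,-&\text{column word }\ld(q,e)
\end{array}
\]

Let $\mc I_{\le 2}$ be the span of the products $\eta\rho\eta'$ for which $\eta\hat\rho\eta'$ has height at most $2$. It is contained in $\mc I_\xi$ for every $\xi$ of height $3$.

\begin{lemma}\label{le:low}
The entries of $R(f)$ lie in $\mc I_{\le2}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is a composite of caps and cups tensored with identities, and all the words involved have at most two active letters;
\item[(b)] $f$ is a vertex with one or two active letters in its source.
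\end{enumerate}
\end{lemma}

\begin{proof}
For a cap or cup on inert letters, the entries of $R(f)$ have degree at most two in $\mc B$ and vanish in $B$. They are therefore linear combinations of $B$-relations. For a cap or cup on active letters they are relations, up to sign. Part (a) now follows from \eqref{eq:leib}.

In (b), either the source or the target has exactly two active letters. If $f$ is not already a down or up vertex, it is obtained from one by bending the inert letter. Only words with at most two active letters occur in this process, so \eqref{eq:leib} applies again.
\end{proof}

\begin{proposition}\label{pr:basis}
The irreducible monomials form a basis of $H$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{le:diamond}. The leading monomial of a $B$-relation can overlap only that of another $B$-relation, and condition (ii) for these follows from associativity in $B$. So we need only consider the relations \eqref{eq:down} and \eqref{eq:up}.

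\smallskip
\emph{Equal leading monomials.} The letters $\ell,\ell'$ determine the down arrow in \eqref{eq:down}. By Lemma \ref{le:forms} (a), the leading monomial then determines the entry. The same holds for up arrows.

So if two different relations have the same leading monomial $\xi$, one comes from a down arrow $f$ and the other from an up arrow $g$. The signs in the table force $f$ to be a cap and $g$ a cup, on the same word (this can happen only for $d=1$). The composite $fg:\emptyset\to\emptyset$ is a scalar, so $R(fg)=0$. By \eqref{eq:leib}, omitting the labels,
\[
\sum_b\rho_f(b,b)-\sum_a\rho_g(a,a)=0 .
\]
In each sum, one term has leading monomial $\xi$ and the others have smaller leading monomials. This proves (i).

\smallskip
For (ii), let
\[
\xi=x^{\ell_1}_{a_1b_1}x^{\ell_2}_{a_2b_2}x^{\ell_3}_{a_3b_3}
\]
be the overlap. We will use the following observation.

$(\dagger)$ Consider a product of a relation, one active generator, and an entry $x^\ell_{qp}$ of an inert matrix standing between them, with the active letters in the order $\ell_1\ell_2\ell_3$. Modulo $\mc I_\xi$, this entry may be replaced by $\delta_{qp}$.

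Indeed, $x^\ell_{qp}-\delta_{qp}\in B^+$. The resulting error terms have leading monomials that are similar to $\xi$ and have fewer empty gaps.

\smallskip
\emph{Two down arrows.} Let $f_1$ and $f_2$ be the arrows on $\ell_1,\ell_2$ and on $\ell_2,\ell_3$. If $\ell_2$ were negative, both would be caps, and the table would give both $a_2=\omega$ and $a_2=\min I$. So $\ell_2$ is positive.

The first arrow forces $a_2$ to be $\min I$ (for a cap) or the second entry of some $\ld(q,e)$ (for a vertex). The second arrow forces $a_2$ to be $\omega$ (for a cap) or the first entry of some $\ld(q',e')$ (for a vertex). By Lemma \ref{le:forms} (b), both arrows are vertices. By Lemma \ref{le:forms} (c), the labels are $(q,a_3)$ and $(q,a_1)$ for a single $q$, and $(a_1,a_2,a_3)$ is the largest triple in the support of $t_q$.

The sources of $f_1$ and $f_2$ merge into a word $w$. Up to a shift by a multiple of $4$, it is one of
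\[
y_3y_2y_1,\qquad y_5y_4y_3y_2,\qquad y_6y_5y_4y_3 .
\]
The vertex $\tau$ with source $w$ is obtained from either $f_i$ by bending once or twice. Hence
\[
\tau=\pi_1(f_1\otimes 1)=\pi_2(1\otimes f_2),
\]
where $\pi_1,\pi_2$ are composites of caps as in Lemma \ref{le:low} (a). By \eqref{eq:leib},
\[
\pi_1R(f_1\otimes 1)-\pi_2R(1\otimes f_2)=R(\pi_2)(1\otimes f_2)-R(\pi_1)(f_1\otimes 1),
\]
and the entries of the right side lie in $\mc I_{\le 2}$.

Take the entry with column indices $b_1,b_2,b_3$ at the active letters and index $q$ at the inert letter. After applying $(\dagger)$ if $w$ contains the inert letter, we get
\begin{equation}\label{eq:dd}
\sum_{e\in I}\rho_{f_1}\big((q,e);b_1,b_2\big)\,x^{\ell_3}_{eb_3}-\sum_{e\in I}x^{\ell_1}_{eb_1}\,\rho_{f_2}\big((q,e);b_2,b_3\big)\ \in\ \mc I_\xi .
\end{equation}
The leading monomials of these terms have the same type and column word as $\xi$, and all their gaps are empty. Their row words are $(\ld(q,e),e)$ and $(e,\ld(q,e))$, which belong to the support of $t_q$. So every term lies in $\mc I_\xi$, except possibly for $e=a_3$ in the first sum and $e=a_1$ in the second. What remains of \eqref{eq:dd} is condition (ii).

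\smallskip
\emph{Two up arrows.} The lower half of the table is obtained from the upper half by exchanging rows with columns and reversing signs. The same analysis therefore shows that both arrows $g_1,g_2$ are vertices, with labels $(q,b_3)$ and $(q,b_1)$, and that $(b_1,b_2,b_3)$ is the largest triple in the support of $t_q$.

Their targets merge into the target of a vertex $(g_1\otimes1)\pi_1=(1\otimes g_2)\pi_2$, where now $\pi_1,\pi_2$ are composites of cups. As before, we obtain
\[
\sum_{e\in I}\rho_{g_1}\big((q,e);a_1,a_2\big)\,x^{\ell_3}_{a_3e}-\sum_{e\in I}x^{\ell_1}_{a_1e}\,\rho_{g_2}\big((q,e);a_2,a_3\big)\ \in\ \mc I_\xi .
\]
Comparing column words gives (ii).

\smallskip
\emph{One down arrow and one up arrow.} Suppose the down arrow $f$ is on $\ell_1,\ell_2$ with label $\lambda$, and the up arrow $g$ is on $\ell_2,\ell_3$ with label $\mu$. They cannot both be vertices, since $\ell_2$ would be both positive and negative.

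Merge the source of $f$ and the target of $g$ along $\ell_2$ into a word $w$. Then $f\otimes 1$ has source $w$ and $1\otimes g$ has target $w$. If neither arrow is a vertex, the composite $(f\otimes1)(1\otimes g)$ is an identity. Otherwise it is obtained from that vertex by bending one active letter, and Lemma \ref{le:low} (b) applies. In either case, \eqref{eq:leib} shows that
\[
R(f\otimes 1)(1\otimes g)+(f\otimes 1)R(1\otimes g)
\]
has entries in $\mc I_{\le2}$.

Take the entry with column index $b_1$ at $\ell_1$ and row index $a_3$ at $\ell_3$, whose other indices (if any) are given by the label of the vertex. After applying $(\dagger)$ if $w$ contains an inert letter, we get
\[
\sum_{b,b'}c_\mu(b,b')\,\rho_f(\lambda;b_1,b)\,x^{\ell_3}_{a_3b'}-\sum_{a,a'}c_\lambda(a,a')\,x^{\ell_1}_{ab_1}\,\rho_g(\mu;a',a_3)\ \in\ \mc I_\xi .
\]
In the first sum, the leading monomials have the row word of $\xi$ and column word $(b_1,b,b')$. In the second, they have the column word of $\xi$ and row word $(a,a',a_3)$. Now $(b_2,b_3)$ is the largest pair in the support of $c_\mu$ in the order on column words, and $(a_1,a_2)$ is the largest pair in the support of $c_\lambda$ in the order on row words. So all terms lie in $\mc I_\xi$, except possibly those indexed by these two pairs, which have coefficient $1$. This is (ii).

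If instead $g$ is on $\ell_1,\ell_2$ and $f$ is on $\ell_2,\ell_3$, the same reasoning applied to $(1\otimes f)(g\otimes 1)$ gives
\[
\sum_{b,b'}c_\mu(b,b')\,x^{\ell_1}_{a_1b}\,\rho_f(\lambda;b',b_3)-\sum_{a,a'}c_\lambda(a,a')\,\rho_g(\mu;a_1,a)\,x^{\ell_3}_{a'b_3}\ \in\ \mc I_\xi ,
\]
and (ii) follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:emb}]
The algebra $H_d(n)*B$ is generated by $\mc B$ and the $x^\ell_{ab}$ for letters $\ell$ with subscript $\equiv 1\pmod 4$. These generators satisfy the $B$-relations and the cap and cup relations on those letters. The algebra is therefore spanned by the monomials in these generators that contain no leading monomial of such a relation.

The leading monomial of any other relation involves an active letter with subscript $\not\equiv1\pmod 4$. So these spanning monomials are irreducible in $\mc F$. By Proposition \ref{pr:basis} their images in $H$ are linearly independent, which proves injectivity.

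Finally, take $b=\min I$ and any $a\in I$. By the table and Lemma \ref{le:forms} (b), the monomial $x^{\by_{-2}}_{ab}x^{\by_{-1}}_{ab}$ is irreducible. It is not one of the basis monomials of $H_d(n)*B$, so it lies outside that subalgebra.
\end{proof}

\section{Some comments and problems}\label{se:4}

For $d=1$ the extension in Theorem \ref{th:main} (a) has a particularly simple form. In that case $S(C)=C$, and the proof of Lemma \ref{le:epi} shows that $K$ is generated by $H_1(n)$ and the entries of the inverse of the single $n\times n$ matrix $\Phi$.

There is also a consequence for Takeuchi's correspondence $A\mapsto K/KA^+$, for which we refer to \cite{Sk1}. A Hopf subalgebra $A$ is epimorphically embedded in $K$ exactly when $KA^+=K^+$ (see \cite[Lemma 1.2]{HTWZ}). So in Corollary \ref{co:inv}, the distinct Hopf subalgebras $A$ and $K$ determine the same quotient coalgebra of $K$.

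Some lower bound on $n$ is needed in Theorem \ref{th:main} (a). The algebra $H_d(1)$ is a Laurent polynomial ring, so by \cite[Theorem 0.2]{Sk2} every Hopf algebra containing it as a Hopf subalgebra is faithfully flat over it. This leaves one value of $n$ undecided.

\begin{question}
Does $H_d(2)$ have a proper epimorphic extension in $\mc H_d$?
\end{question}

Our construction gives no control over the finite-dimensional modules of $K$, and the algebras it produces are large.

\begin{question}
Can a residually finite-dimensional Hopf algebra, or a Noetherian one, have a proper epimorphically embedded Hopf subalgebra with bijective antipode?
\end{question}

Finally, finite-dimensional Hopf algebras and those covered by \cite[Theorem 0.2]{Sk2} have no proper epimorphic extensions. Corollary \ref{co:flat} shows that cosemisimplicity and finite global dimension, even taken together, do not rule such extensions out.

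\begin{problem}
Describe intrinsically the Hopf algebras $A$ with bijective antipode such that every epimorphism of Hopf algebras with domain $A$ is surjective.
\end{problem}

\end{document}
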